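\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wi}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Law}{Law}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{\bf Hidden Timing of Information Acquisition\\ in the Kyle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

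\begin{abstract}
We study the continuous-time Kyle model when the informed trader chooses both when to acquire information and what information to acquire, and market makers observe neither choice. Earlier work concluded that lumpy information causes such a market to break down. We prove that an equilibrium exists for any number of assets, any prior with finite variance, and any lower semicontinuous cost of the date and the experiment, including a fixed cost. The trader may randomize over the date, her orders are absolutely continuous, and she earns as much as she could by committing to her strategy. All equilibria have the same price distribution. For a symmetric two-state payoff with a random announcement time, the equilibrium has a closed form, in which the trader buys information at the last time the price equals its prior mean. An equilibrium also exists when she runs arbitrary experiments at finitely many fixed dates. None exists when she can buy mutual information continuously at a falling unit price.
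\end{abstract}

\section{Introduction}

The informed trader in Kyle (1985) holds her information when the market opens. Most models that make this information costly keep that timing and let her buy a normal signal before trade begins; see, for example, Admati and Pfleiderer (1988). Viswanathan and Xing (2026) remove the normality restriction. They allow any prior and any signal at a mutual information cost. They also pose two further problems: other information costs, and information acquired while trade is under way.

The second problem meets a basic obstacle. Banerjee and Breon-Drish (2020) let the trader pay a fixed cost for a signal at a time of her choosing, unobserved by market makers, and they conclude that no equilibrium exists. The difficulty comes from a familiar property of Kyle equilibria, that an informed trader loses nothing by postponing her orders. If waiting also lowers the expected cost of the signal, she always prefers to buy it later. They rule out pure acquisition strategies, and they rule out mixed ones within a class of equilibria. This raises the question of whether the Kyle model can accommodate a trader who privately decides when to become informed.

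We show that it can. Our main result, Theorem \ref{thm:main}, establishes an equilibrium when the trader runs one experiment of her own design at a time of her own choice. The prior and the number of assets are arbitrary, and the cost is any lower semicontinuous function of the time and the experiment. The theorem covers a fixed cost with a random announcement time, for normal and non-normal payoffs alike. It also covers the static problem of Viswanathan and Xing (2026) under general costs. The trader's value and the distribution of prices are the same in every equilibrium, and she would gain nothing from commitment.

The proof has two parts. We first let the trader choose the joint distribution of her research and the total order flow, subject to the order flow being a Brownian motion. A separating hyperplane for this problem gives a pricing rule, and optimality forces that rule to be rational. The main difficulty is then to generate the optimal distribution by actual trading. We know almost nothing about this distribution, and the order flow need not be a semimartingale given the trader's information. We show that it can always be rearranged, at no loss, so that the trader keeps only one statistic from her research, a target for the terminal order flow. The rearranged order flow comes from absolutely continuous orders, whose expected volume has a bound that depends on neither the prior nor the cost.

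A two-state example shows how delay is deterred. The pricing rule contains a force that pulls the price toward its prior mean. An informed trader gains from this force as long as she keeps the price on the correct side of the mean, and the gain equals the interest on the cost of the signal. She is therefore indifferent about when to buy it. In equilibrium she buys only when the price is at its prior mean, and the price never returns there afterwards.

We then turn to repeated acquisition. An equilibrium exists when the trader runs arbitrary experiments at finitely many fixed dates. In contrast, no equilibrium exists for any nondegenerate prior when she can buy mutual information in arbitrarily small pieces at a falling unit price. In this comparison, lumpy information supports an equilibrium and perfectly divisible information destroys it.

This paper relates to three literatures. The first studies information acquisition by a strategic trader. Besides their result on lumpy information, Banerjee and Breon-Drish (2020) construct an equilibrium in which the trader controls the precision of a flow of normal signals. Banerjee and Breon-Drish (2017) show that an equilibrium with a fixed cost exists when acquisition is observable, and Banerjee and Breon-Drish (2022) study research that succeeds at a random time. Our equilibria do not contradict their nonexistence theorems, because we impose no Markov or smoothness condition on prices or value functions, and our informed trader need not be indifferent to postponing her orders. Back, Crotty, and Li (2018) study a trader who is informed at time zero with an exogenous probability. Here that probability and its evolution are endogenous.

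The second literature describes Kyle equilibria by variational problems. Back, Cocquemas, Ekren, and Lioui (2021) express the trader's profit as the value of an optimal transport problem, and Viswanathan and Xing (2026) optimize this expression over signals. De Meyer (2010) obtains prices as martingales of maximal variation in a related game. Ekren, Nikitopoulos, and Vy (2026) use duality to treat stochastic liquidity with normal payoffs known at time zero. Our auxiliary problem follows this line of thought, with endogenous information that arrives during trade.

The third literature concerns random times and enlargement of filtrations. Our rearrangement uses the multiplicative systems of Meyer (1979). Jeanblanc and Song (2011) and Li and Rutkowski (2012, 2014) construct random times with a prescribed conditional survival probability and derive the associated semimartingale decompositions, the latter by means of these systems. We apply that construction after conditioning on the terminal order flow. The drift before the acquisition time is the one in Jeulin and Yor (1978).

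Section \ref{sec:model} sets up the model and an equivalent formulation. Section \ref{sec:one} presents the main result. Section \ref{sec:two} solves the two-state case, and Section \ref{sec:rep} considers repeated acquisition. Section \ref{sec:con} concludes. The proofs are in the appendix.

\section{Model setup}\label{sec:model}

\subsection{Information acquisition and equilibrium}

There are $d$ assets. Their payoff $\tv\in\R^d$ is announced at time $T$ and has a prior $\mu$ with a finite second moment. All agents are risk neutral, and all filtrations are complete.

A \emph{research strategy} consists of a filtration $\G=(\G_t)_{t\le T}$, on a probability space that carries $\tv$, and a finite expected cost $K\geq0$. The filtration contains the trader's signals, her private randomization, and what she observes in the market. A \emph{technology} is a class of research strategies that is closed under private lotteries: drawing one of two research strategies at time zero gives a research strategy, whose cost is the average cost. Sections \ref{sec:one} and \ref{sec:rep} specify the technologies we study.

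A \emph{strategy} consists of a research strategy, a $\G$-adapted noise demand $Z$, and a $\G$-progressive trading rate $\theta$ with $\int_0^t|\theta_s|ds<\infty$ for $t<T$. The process $Z$ is a standard $d$-dimensional Brownian motion with respect to $\G_t\vee\sigma(\tv)$. Thus the trader cannot foresee noise trades, and they are independent of the payoff. (Any constant nonsingular covariance of noise trades reduces to this case by a change of units.) This is a weak formulation, which allows orders to be feedback functions of past order flow. Market makers observe only
\[
Y_t=Z_t+\int_0^t\theta_s\,ds,
\]
whose filtration is $\F^Y$.

Let $\Wi$ be Wiener measure on continuous paths from $[0,T]$ to $\R^d$. A \emph{pricing rule} is a progressive functional $P_t(y)$, $t<T$, that is continuous in $t$ for $\Wi$-almost every path $y$ and satisfies $\E_\Wi\int_0^T|P_t|^2dt<\infty$. The trader's profit is
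\[
\Pi=\liminf_{t\uparrow T}\Pi_t,\qquad \Pi_t=\int_0^t\big(\tv-P_s(Y)\big)\cdot\theta_s\,ds .
\]
A strategy is \emph{admissible} if $\inf_t\Pi_t$ is integrable and, for each $t<T$, the law of $Y$ on $[0,t]$ is absolutely continuous with respect to Wiener measure. The first condition excludes doubling strategies. The second ensures that the price is defined, and it holds whenever $\theta$ is pathwise square integrable on compact subsets of $[0,T)$.

\begin{definition}\label{def:eq}
An equilibrium is a pricing rule $P$ and an admissible strategy such that
\begin{enumerate}
\item[(i)] the price is rational: $P_t(Y)=\E[\tv\,|\,\F^Y_t]$ for almost every $t$;
\item[(ii)] given $P$, the strategy maximizes $\E[\Pi]-K$ over all admissible strategies.
\end{enumerate}
\end{definition}

The pricing rule is held fixed in (ii) when the trader changes her research. This is the sense in which acquisition is hidden.

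The model includes discounting and a random announcement time. Suppose that the horizon is infinite and that profits and costs at time $t$ carry the weight $e^{-rt}$. Set $T=1/(2r)$ and $q(t)=T(1-e^{-2rt})$. Then $q(t)\mapsto\int_0^te^{-rs}dZ_s$ is a standard Brownian motion on $[0,T]$. Transforming the trader's orders in the same way gives the model above, in which a cost paid at time $s=q(t)$ carries the weight $\sqrt{1-s/T}$.

\subsection{An equivalent formulation}

Call a strategy \emph{inconspicuous} if $Y$ is a Brownian motion in its own filtration. For any admissible strategy, Girsanov's theorem gives $Y_t=W_t+\int_0^t\bar\theta_sds$, where $\bar\theta$ is $\F^Y$-progressive and $W$ is an $\F^Y$-Brownian motion. We call $W$ the \emph{innovation}.

\begin{lemma}\label{lem:profit}
\begin{enumerate}
\item[(i)] An inconspicuous strategy is admissible for every pricing rule, and $\E[\Pi]=\E[\tv\cdot Y_T]$.
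\item[(ii)] If a strategy is admissible and the price is rational, then $\E[\Pi]\le\E[\tv\cdot W_T]$.
\end{enumerate}
\end{lemma}

The lemma suggests a problem in which prices and noise trades do not appear. A \emph{plan} is a research strategy together with a continuous $\G$-adapted process $Y$ with $Y_0=0$. We do not require that $Y$ be generated by trading. The plan is \emph{Brownian} if $Y$ has law $\Wi$. Define
\begin{equation}\label{eq:V}
V=\sup_{\text{Brownian plans}}\big\{\E[\tv\cdot Y_T]-K\big\}.
\end{equation}
By Lemma \ref{lem:profit}(ii), the trader could not earn more than $V$ even if she committed to a strategy and market makers priced it rationally.

\begin{proposition}\label{prop:red}
Fix a technology, and suppose that some inconspicuous strategy attains $V$. Then there is a pricing rule $P^*$ with the following properties.
\begin{enumerate}
\item[(i)] Every inconspicuous strategy that attains $V$ forms an equilibrium with $P^*$.
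\item[(ii)] In every equilibrium, the trader's value is $V$ and the price is $P^*_t(W)$, where $W$ is the innovation.
\end{enumerate}
\end{proposition}

The rule $P^*$ is the Lagrange multiplier of the constraint that the order flow be Brownian. Against this rule, the trader gains nothing by violating the constraint, whichever research she undertakes. In particular she gains nothing by adding a drift that depends only on public information, and this is what makes $P^*$ rational.

\section{One experiment at a freely chosen time}\label{sec:one}

\subsection{Existence of equilibrium}

We describe an experiment by the distribution $\kappa$ of the posterior that it produces. Let $\mathcal K$ be the set of distributions over posteriors that are Bayes plausible, that is, $\int\rho\,\kappa(d\rho)=\mu$. This set is compact in the weak topology, and $\delta_\mu\in\mathcal K$ is the uninformative experiment. The cost is a lower semicontinuous function
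\[
C:[0,T]\times\mathcal K\to[0,\infty],\qquad C(T,\delta_\mu)=0 .
\]
A research strategy has a $\G$-stopping time $\tau\le T$, an experiment $\kappa\in\mathcal K$, and a posterior $\rho$. Both $\kappa$ and $\rho$ are $\G_\tau$-measurable, and
\begin{equation}\label{eq:tech}
\Law\big(\rho\,|\,\G_{\tau-}\vee\sigma(\kappa)\big)=\kappa,\qquad \Law(\tv\,|\,\G_T)=\rho,\qquad K=\E[C(\tau,\kappa)].
\end{equation}
Here $\G_{\tau-}$ is generated by the events $\Lambda\cap\{t<\tau\}$ with $\Lambda\in\G_t$. The first condition says that the trader cannot foresee the outcome of the experiment. The second says that she has no other information about the payoff.

The cost need not be convex or posterior separable, and an infinite cost marks an experiment as unavailable. Examples include a fixed cost for a given signal, a cost of precision for normal signals, the mutual information cost of Sims (2003), and the finite-state costs of H\'ebert and Woodford (2021) and Pomatto, Strack, and Tamuz (2023). Each may be multiplied by a positive continuous function of time.

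Let $\mathcal L$ be the set of joint laws of $(\tau,\kappa,\rho,\tv,B)$, with $\tau\in[0,T]$ and $\kappa\in\mathcal K$, under which $B$ is a Brownian motion and
\begin{equation}\label{eq:L}
\Law(\rho\,|\,\tau,\kappa,B_{\cdot\wedge\tau})=\kappa,\qquad \Law(\tv\,|\,\tau,\kappa,\rho,B)=\rho .
\end{equation}

\begin{theorem}\label{thm:main}
For every $d$, every prior $\mu$ with a finite second moment, and every cost $C$ as above, the following statements hold.
\begin{enumerate}
\item[(i)] An equilibrium exists in which the strategy is inconspicuous and $\E\int_0^T|\theta_t|dt\le4\sqrt{dT}$.
\item[(ii)] In every equilibrium, the trader's value equals her value under commitment,
\begin{equation}\label{eq:max}
V=\max_{\mathcal L}\E\big[\tv\cdot B_T-C(\tau,\kappa)\big].
\end{equation}
\item[(iii)] The price process has the same law in every equilibrium.
\end{enumerate}
\end{theorem}

Suppose that $d=1$, that information is available only at time zero, and that its cost is proportional to mutual information. Then \eqref{eq:max} is the problem of Viswanathan and Xing (2026). Their calculation lets the pricing rule respond to the signal structure. The theorem shows that the resulting value is also the equilibrium value when the signal structure is hidden, and that this agreement holds for all the costs above.

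\subsection{The trading strategy}

A maximizer in \eqref{eq:max} specifies a distribution for the order flow, but it does not say how to trade. The objective depends on the path after $\tau$ only through $B_T$. We use this freedom to rearrange that part of the path.

Fix a law in $\mathcal L$. Let $\F$ be the filtration of $B$, and let $\Hc_t=\F_t\vee\sigma(B_T)$. The process
\[
\beta_t=B_t-\int_0^t\frac{B_T-B_s}{T-s}\,ds
\]
is an $\Hc$-Brownian motion. Define
\begin{equation}\label{eq:ab}
a_t=\Prob(\tau\le t\,|\,\Hc_t),\qquad b_t=\Prob(\tau>t\,|\,\F_t),
\end{equation}
and write the martingale parts of $a$ and $b$ as $\int\alpha\cdot d\beta$ and $\int\gamma\cdot dB$. These processes are functionals of the path, so we may evaluate them at the order flow.

\begin{lemma}\label{lem:impl}
For each law in $\mathcal L$ with a finite expected cost, there is an inconspicuous strategy under which $(\tau,\kappa,\rho,\tv,Y_{\cdot\wedge\tau},Y_T)$ has the given law of $(\tau,\kappa,\rho,\tv,B_{\cdot\wedge\tau},B_T)$. The trader draws a target $Y_T$ at time $\tau$, and her trading rate is
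\begin{equation}\label{eq:theta}
\theta_t=\frac{\gamma_t}{b_t}\quad\text{for }t<\tau,\qquad
\theta_t=\frac{Y_T-Y_t}{T-t}+\frac{\alpha_t}{a_t}\quad\text{for }t\ge\tau,
\end{equation}
with $0/0=0$. Moreover, $\E\int_0^T|\theta_t|dt\le4\sqrt{dT}$.
\end{lemma}

Before $\tau$, the trader knows that she is uninformed while market makers do not, and she trades on this knowledge. After $\tau$, her orders have two components. The first is the Brownian bridge strategy of Back (1992). The second steers the order flow toward histories in which a trader with her target is likely to be informed already. This component can be very large when $a_t$ is small. But $a_t$ is also the conditional probability that it is used, so its expected size is only $\E|\alpha_t|$. This cancellation gives the bound on volume.

\subsection{A fixed cost of information}

The next result concerns the lumpy information problem of Banerjee and Breon-Drish (2020), with constant noise volatility and no public news.

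\begin{corollary}\label{cor:fixed}
Suppose that the payoff is announced at an independent exponential time with rate $r>0$. At any earlier time, the trader can secretly pay $c>0$ to observe a given signal $\tilde s$, where $\E[\tv\,|\,\tilde s]$ is not constant. Then an equilibrium exists. In every equilibrium, her value is strictly positive and she buys the signal with positive probability.
\end{corollary}

The conclusion holds however large $c$ is. When information is expensive, the trader seldom buys it. Market makers then attribute most of the order flow to noise, so she can trade a large quantity on the occasions when she does buy.

\section{Two-state payoff}\label{sec:two}

Let $d=1$ in Corollary \ref{cor:fixed}. Suppose that $\tv=\pm1$ with equal probabilities and that the signal reveals $\tv$. We work in the original clock, so the trader maximizes
\[
\E\Big[\int_0^\infty e^{-rt}(\tv-P_t)\theta_t\,dt-c\,e^{-r\tau}\Big].
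\]
Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Set $k=c\sqrt{2r}$, $h=\phi/\Phi$, and
\[
g(x)=\sgn(x)\bigg[1-\frac{\Phi\big(\sqrt{2r}\,(c-|x|)\big)}{\Phi(k)}\bigg].
\]

\begin{proposition}\label{prop:two}
There is an equilibrium with the following properties.
\begin{enumerate}
\item[(i)] The price is $P_t=g(\xi_t)$, where
\begin{equation}\label{eq:xi}
d\xi_t=dY_t+r\big(\xi_t-c\sgn\xi_t\big)dt,\qquad \xi_0=0.
\end{equation}
\item[(ii)] The acquisition time $\tau$ is the last zero of the price. The trading rate is
\[
\theta_t=-\frac{\sgn(\xi_t)\,g'(\xi_t)}{1-|g(\xi_t)|}\quad\text{for }t<\tau,\qquad
\theta_t=\frac{g'(\xi_t)}{g(\xi_t)}\quad\text{for }t>\tau .
\]
Market makers believe that the trader is informed with probability $|P_t|$.
\item[(iii)] The trader's value is $h(k)/\sqrt{2r}$. She becomes informed before the announcement with probability $h(k)\big(k+h(k)\big)$.
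\end{enumerate}
\end{proposition}

Statement (ii) does not require foresight. The trader randomizes while the price is at zero, with a cumulative hazard equal to the local time of the price there. Once she has learned $\tv$, her own orders move the price in the direction of $\tv$ and keep it from returning. Market makers never see which visit to zero was the last one.

At $c=0$, the pricing rule reduces to that of the Kyle model in Back and Baruch (2004). The cost adds the term $-rc\sgn\xi_t$ to \eqref{eq:xi}. The proof shows that this term contributes a flow $rc\,\tv\sgn\xi_t$ to the trader's profit. An uninformed trader expects this flow to be zero. An informed trader collects $rc$ as long as she keeps the price on the side of $\tv$. Delaying acquisition by $dt$ therefore saves $rc\,dt$ in expected cost and gives up the same amount of profit. The informed trader is not willing to pause, because noise could then carry the price to the wrong side of zero. This is where the delay argument fails.

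The cost also changes the shape of price impact. With $c=0$, the impact $g'(\xi_t)$ is greatest at the prior mean. With $c>0$, it has a local minimum there and peaks at $|\xi_t|=c$. Finally, as $c\downarrow0$, the probability in (iii) tends to $2/\pi$. Even a very small cost leaves the trader uninformed at the announcement more than a third of the time.

\section{Repeated information acquisition}\label{sec:rep}

\subsection{Finitely many research dates}

Fix dates $0=t_1<\dots<t_n<t_{n+1}=T$, and let $\rho_0=\mu$. At $t_j$ the trader chooses an experiment $\kappa_j$ with mean $\rho_{j-1}$ and obtains a posterior $\rho_j$. Both are $\G_{t_j}$-measurable, and, with $\G_{0-}$ trivial,
\[
\Law\big(\rho_j\,|\,\G_{t_j-}\vee\sigma(\kappa_j)\big)=\kappa_j,\qquad \Law(\tv\,|\,\G_{t_{j+1}-})=\rho_j .
\]
Her choice may depend on earlier signals and prices. The cost is $K=\E[C(\kappa_1,\dots,\kappa_n)]$, where $C\ge0$ is lower semicontinuous and vanishes when all experiments are uninformative. This includes sums of mutual information costs, as in Steiner, Stewart, and Mat\v ejka (2017), and of lower semicontinuous posterior-separable costs, as in Miao and Xing (2024).

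\begin{proposition}\label{prop:dates}
An equilibrium exists. At each $t_j$ the trader draws a target for $Y_{t_{j+1}}$, which she reaches by a Brownian bridge. Every equilibrium has the value $V$ in \eqref{eq:V} and the same law of prices.
\end{proposition}

\subsection{Perfectly divisible information}

Now allow every filtration $\G$, and let $I(t)$ be the mutual information between $\tv$ and $\G_t$. A unit of information bought at time $t$ costs $\ell(t)\ge0$, where $\ell$ is continuous and strictly decreasing. After integration by parts, the cost is
\[
K=\int_{[0,T]}I(t)\,\nu(dt),\qquad\text{where }\nu([t,T])=\ell(t).
\]
A constant unit cost $\lambda$ with an exponential announcement time corresponds to $\ell(t)=\lambda\sqrt{1-t/T}$.

\begin{proposition}\label{prop:none}
If $\mu$ is not a point mass, no equilibrium exists with this technology.
\end{proposition}

Here the incentive to delay identified by Banerjee and Breon-Drish (2020) cannot be offset. The trader can postpone each piece of information until just before her orders reveal it. In equilibrium she would therefore never know more than market makers, and she would earn nothing. Yet she can always secure a positive value.

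\section{Conclusion}\label{sec:con}

Letting a strategic trader secretly choose when to buy lumpy information does not cause the Kyle market to break down. An equilibrium exists for general priors and costs, its price distribution is unique, and it gives the trader her commitment value. The same holds for repeated experiments at fixed dates.

Two cases remain open. We do not treat several experiments at freely chosen times, because a single target no longer summarizes what the trader must remember between experiments. We also do not treat stochastic liquidity or public news, under which the target would have to depend on future public shocks.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Admati, A., and P. Pfleiderer (1988). A theory of intraday patterns: Volume and price variability. \emph{Review of Financial Studies} 1, 3--40.

Back, K. (1992). Insider trading in continuous time. \emph{Review of Financial Studies} 5, 387--409.

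Back, K., and S. Baruch (2004). Information in securities markets: Kyle meets Glosten and Milgrom. \emph{Econometrica} 72, 433--465.

Back, K., F. Cocquemas, I. Ekren, and A. Lioui (2021). Optimal transport and risk aversion in Kyle's model of informed trading. Working paper.

Back, K., K. Crotty, and T. Li (2018). Identifying information asymmetry in securities markets. \emph{Review of Financial Studies} 31, 2277--2325.

Banerjee, S., and B. Breon-Drish (2017). Dynamic information acquisition and strategic trading. Working paper.

Banerjee, S., and B. Breon-Drish (2020). Strategic trading and unobservable information acquisition. \emph{Journal of Financial Economics} 138, 458--482.

Banerjee, S., and B. Breon-Drish (2022). Dynamics of research and strategic trading. \emph{Review of Financial Studies} 35, 908--961.

Barlow, M. (1978). Study of a filtration expanded to include an honest time. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} 44, 307--323.

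De Meyer, B. (2010). Price dynamics on a stock market with asymmetric information. \emph{Games and Economic Behavior} 69, 42--71.

Ekren, I., E. Nikitopoulos, and L. Vy (2026). Multidimensional stochastic liquidity in Kyle's model of informed trading. arXiv:2607.10934.

F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems: Filtering and Control}, Springer, 156--163.

H\'ebert, B., and M. Woodford (2021). Neighborhood-based information costs. \emph{American Economic Review} 111, 3225--3255.

Jeanblanc, M., and S. Song (2011). Random times with given survival probability and their $\mathbb F$-martingale decomposition formula. \emph{Stochastic Processes and their Applications} 121, 1389--1410.

Jeulin, T., and M. Yor (1978). Grossissement d'une filtration et semi-martingales: formules explicites. \emph{S\'eminaire de Probabilit\'es} XII, 78--97.

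Kyle, A. (1985). Continuous auctions and insider trading. \emph{Econometrica} 53, 1315--1335.

Li, L., and M. Rutkowski (2012). Random times and multiplicative systems. \emph{Stochastic Processes and their Applications} 122, 2053--2077.

Li, L., and M. Rutkowski (2014). Progressive enlargements of filtrations with pseudo-honest times. \emph{Annals of Applied Probability} 24, 1509--1553.

Meyer, P.-A. (1979). Repr\'esentation multiplicative de sousmartingales, d'apr\`es Az\'ema. \emph{S\'eminaire de Probabilit\'es} XIII, 240--249.

Miao, J., and H. Xing (2024). Dynamic discrete choice under rational inattention. \emph{Economic Theory} 77, 597--652.

Pomatto, L., P. Strack, and O. Tamuz (2023). The cost of information: The case of constant marginal costs. \emph{American Economic Review} 113, 1360--1393.

Sims, C. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics} 50, 665--690.

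Steiner, J., C. Stewart, and F. Mat\v ejka (2017). Rational inattention dynamics: Inertia and delay in decision-making. \emph{Econometrica} 85, 521--553.

Viswanathan, S., and H. Xing (2026). Flexible information acquisition in the Kyle model. arXiv:2603.21842.
\par\endgroup

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:profit}}

Because $P$ is continuous, $\int P\cdot dY$ is a limit of Riemann sums. It is therefore the same whether computed in $\G$ or in $\F^Y$, and
\begin{equation}\label{eq:Pi}
\Pi_t=\tv\cdot(Y_t-Z_t)-\int_0^tP_s\cdot dY_s+\int_0^tP_s\cdot dZ_s .
\end{equation}

If $Y$ has law $\Wi$, the two integrals are square integrable martingales, in $\F^Y$ and in $\G$ respectively. By the inequalities of Doob and Cauchy--Schwarz, $\sup_t|\Pi_t|$ is integrable. Since $Z$ is independent of $\tv$, statement (i) follows.

For (ii), choose $\F^Y$-stopping times $\sigma_n\uparrow T$, with $\sigma_n<T$, up to which $|P|$ and $\int|\bar\theta|^2ds$ are bounded. Substituting $dY=dW+\bar\theta\,dt$ in \eqref{eq:Pi} gives
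\[
\E[\Pi_{\sigma_n}]=\E[\tv\cdot W_{\sigma_n}]+\E\int_0^{\sigma_n}(\tv-P_s)\cdot\bar\theta_s\,ds .
\]
Here $\E[\tv\cdot Z_{\sigma_n}]=0$, because $Z$ is a Brownian motion in $\G_t\vee\sigma(\tv)$. The last term vanishes by rationality, and $W_{\sigma_n}\to W_T$ in $L^2$. Since $\inf_t\Pi_t$ is integrable, Fatou's lemma gives (ii). \qed

\subsection{Proof of Proposition \ref{prop:red}}

Write $U=\E[\tv\cdot Y_T]-K$ for the value of a plan. Call a plan \emph{regular} if the law of $Y$ has a density $D\in L^2(\Wi)$.

\step{Step 1}: We construct $\Gamma\in L^2(\Wi)$, with mean zero, such that
\begin{equation}\label{eq:super}
U\le V+\E[\Gamma(Y)]\qquad\text{for every regular plan}.
\end{equation}
For a regular plan, write $Y=W+\int\bar\theta\,dt$ in the filtration $\F^Y$. The entropy identity of F\"ollmer (1985) states that $\frac12\E\int_0^T|\bar\theta_t|^2dt=\E_\Wi[D\log D]$. The right-hand side is at most $\|D-1\|^2$, where the norm is that of $L^2(\Wi)$. Replacing $Y$ by $W$ gives a Brownian plan with the same cost. Hence
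\[
U\le V+\E\Big[\tv\cdot\int_0^T\bar\theta_t\,dt\Big]\le V+L\|D-1\|,\qquad L=\sqrt{2T\,\E|\tv|^2}.
\]

Let $L^2_0$ be the subspace of $L^2(\Wi)$ with mean zero. Consider the pairs $(D-1,x)\in L^2_0\times\R$ such that $x\le U-V$ for some regular plan with density $D$. They form a nonempty convex set, because a lottery between two plans averages their densities and their values. This set does not meet the open convex cone $\{(f,x):x>L\|f\|\}$.

By the Hahn--Banach theorem, some continuous linear functional is positive on the cone and nonpositive on the set. It is positive at $(0,1)$, so after scaling it has the form $x-\E_\Wi[\Gamma f]$ with $\Gamma\in L^2_0$. This proves \eqref{eq:super}. By martingale representation,
\[
\Gamma(y)=\int_0^TP^*_t(y)\cdot dy_t
\]
for a predictable $P^*$ with $\E_\Wi\int_0^T|P^*_t|^2dt<\infty$.

\step{Step 2}: Suppose that a Brownian plan with process $W$ attains $V$, and that $W$ is a Brownian motion with respect to a filtration $\F'\subset\G$. We claim that
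\begin{equation}\label{eq:rat}
\E[\tv\,|\,\F'_t]=P^*_t(W)\quad\text{for almost every }t .
\end{equation}
Fix $s<u$ and a bounded $\F'_s$-measurable $\zeta\in\R^d$. For $\varepsilon\in\R$, set $W^\varepsilon_t=W_t+\varepsilon\zeta\,(t\wedge u-t\wedge s)$. The Cameron--Martin formula, applied conditionally on $\F'_s$, gives $\E[f(W^\varepsilon)]=\E[f(W)N^\varepsilon]$, where
\[
N^\varepsilon=\exp\Big(\varepsilon\zeta\cdot(W_u-W_s)-\tfrac12\varepsilon^2|\zeta|^2(u-s)\Big).
\]
So $W^\varepsilon$ defines a regular plan, and \eqref{eq:super} yields $\varepsilon(u-s)\E[\tv\cdot\zeta]\le\E[\Gamma(W)N^\varepsilon]$. Both sides vanish at $\varepsilon=0$. Their derivatives at zero must therefore agree:
\[
(u-s)\,\E[\tv\cdot\zeta]=\E\big[\Gamma(W)\,\zeta\cdot(W_u-W_s)\big]=\E\int_s^uP^*_t(W)\cdot\zeta\,dt .
\]
By the monotone class theorem, $\E\int_0^T(\tv-P^*_t(W))\cdot\zeta_t\,dt=0$ for all bounded $\F'$-predictable processes $\zeta$. This proves \eqref{eq:rat}.

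Apply \eqref{eq:rat} to an inconspicuous strategy that attains $V$, with $\F'=\F^Y$. It shows that $P^*$ is rational for that strategy. It also shows that $P^*$ has a version that is a Brownian martingale, and hence continuous. We use this version, which is a pricing rule.

\step{Step 3}: Consider any strategy that is admissible for $P^*$. Let $D_t$, $t<T$, be the density process of its order flow, which is a continuous $\Wi$-martingale. For $n\ge2$, let
\[
\sigma_n=\inf\{t:D_t(Y)\ge n\}\wedge(T-T/n).
\]
Then $\sigma_n\uparrow T$ almost surely. Let $Y^n$ be the order flow when the trader keeps her research strategy but stops trading at $\sigma_n$. After $\sigma_n$ the increments of $Y^n$ are those of $Z$, so the law of $Y^n$ has density $D_{\sigma_n}\le n$. In particular, $\E\int_0^T|P_t^*(Y^n)|^2dt<\infty$. Applying \eqref{eq:Pi} to the stopped strategy and using \eqref{eq:super}, we obtain
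\[
\E[\Pi_{\sigma_n}]-K=\E[\tv\cdot Y^n_T]-\E[\Gamma(Y^n)]-K\le V .
\]
Fatou's lemma gives $\E[\Pi]-K\le V$. Together with Step 2 and Lemma \ref{lem:profit}(i), this proves (i).

\step{Step 4}: In any equilibrium, the trader can secure $V$ by Lemma \ref{lem:profit}(i). By Lemma \ref{lem:profit}(ii), her value is at most $\E[\tv\cdot W_T]-K\le V$. Her value is thus $V$, and the Brownian plan with process $W$ attains it. Step 2 with $\F'=\F^Y$ shows that the price equals $P_t^*(W)$ for almost every $t$. By continuity it does so for all $t<T$. This proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:impl}}

We keep the Brownian motion $B$, which will be the order flow, and construct a new acquisition time $\tau'$.

\step{Step 1}: We record the properties of $a$ and $b$ in \eqref{eq:ab}. Since
\[
B_t=\frac tT\,B_T+(T-t)\int_0^t\frac{d\beta_s}{T-s},
\]
the filtration $\Hc$ is generated by $B_T$ and the independent Brownian motion $\beta$. It is right-continuous, and its martingales are integrals against $\beta$ plus an initial value.

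The process $a$ is an $\Hc$-submartingale with values in $[0,1]$, a right-continuous mean, and $a_T=1$. Take its c\`adl\`ag version and its Doob--Meyer decomposition
\[
a=A+M,\qquad A_0=a_0,\qquad M=\int_0^\cdot\alpha\cdot d\beta .
\]
It\^o's formula gives $1\ge a_t^2\ge2\int_0^ta_{s-}dM_s+\langle M\rangle_t$. After localization, this yields $\E\int_0^T|\alpha_t|^2dt\le1$. By the occupation times formula, $\alpha=0$ almost everywhere on $\{a=0\}$.

The same arguments apply in $\F$. They give $b=1-A^0+\int\gamma\cdot dB$ with $A^0$ increasing and predictable, $\E\int_0^T|\gamma_t|^2dt\le1$, and $\gamma=0$ almost everywhere on $\{b=0\}$.

\step{Step 2}: We construct $\tau'$. For $\varepsilon>0$ and $u\le t$, let
\[
R^\varepsilon_{u,t}=\exp\Big(-\int_u^t\frac{dA^c_s}{a_s+\varepsilon}\Big)\prod_{u<s\le t}\Big(1-\frac{\Delta A_s}{a_s+\varepsilon}\Big),
\]
where $A^c$ is the continuous part of $A$. Because $\Delta A_s=\Delta a_s\le a_s$, we have $R^\varepsilon_{u,t}\in(0,1]$. It is nondecreasing in $u$ and in $\varepsilon$. As a function of $t$ it solves $dR^\varepsilon_{u,t}=-R^\varepsilon_{u,t-}\,dA_t/(a_t+\varepsilon)$, so integration by parts gives
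\[
(a_t+\varepsilon)R^\varepsilon_{u,t}=a_u+\varepsilon+\int_u^tR^\varepsilon_{u,s}\,dM_s .
\]
Let $R_{u,t}=\lim_{\varepsilon\downarrow0}R^\varepsilon_{u,t}$. By bounded convergence,
\begin{equation}\label{eq:mult}
a_tR_{u,t}=a_u+\int_u^tR_{u,s}\,\alpha_s\cdot d\beta_s,\qquad u\le t\le T .
\end{equation}

The function $u\mapsto R_{u,T}$ is nondecreasing and equals one at $T$. Its mean $\E[a_u]$ is right-continuous, so $R_{u+,T}=R_{u,T}$ almost surely for each $u<T$. We may therefore draw $\tau'\in[0,T]$, on an extended space, with $\Prob(\tau'\le u\,|\,B)=R_{u,T}$. Since $a_T=1$, equation \eqref{eq:mult} implies
\begin{equation}\label{eq:cdf}
\Prob(\tau'\le u\,|\,\Hc_t)=a_tR_{u,t},\qquad u\le t .
\end{equation}
In particular, $\Prob(\tau'\le t\,|\,\Hc_t)=a_t$ and $\Prob(\tau'>t\,|\,\F_t)=b_t$.

It follows that $\E[f_{\tau'}]=\E[f_\tau]$ for $f=\one_\Lambda\one_{(s,T]}$ with $\Lambda\in\Hc_s$, and for $f=\one_\Lambda\one_{\{0\}}$ with $\Lambda\in\Hc_0$. By the monotone class theorem, the equality holds for every bounded $\Hc$-predictable $f$. Every measurable function of $(t,B_{\cdot\wedge t},B_T)$ is such a process. Hence $(\tau',B_{\cdot\wedge\tau'},B_T)$ has the same law as $(\tau,B_{\cdot\wedge\tau},B_T)$.

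\step{Step 3}: We define the research strategy. Take the conditional law of $(\kappa,\rho,\tv)$ given $(\tau,B_{\cdot\wedge\tau},B_T)$ under the original law. Given $(\tau',B)$, draw a new triple $(\kappa,\rho,\tv)$ from this kernel evaluated at $(\tau',B_{\cdot\wedge\tau'},B_T)$. This gives the equality of laws stated in the lemma. Let $\G_t$ be generated by $B_{\cdot\wedge t}$, by the event $\{\tau'\le t\}$, and, on that event, by $(\tau',\kappa,\rho,B_T)$.

We have $\G_{\tau'-}=\sigma(\tau',B_{\cdot\wedge\tau'})$, so the first condition in \eqref{eq:tech} follows from the first in \eqref{eq:L}. We also have $\G_T=\sigma(\tau',\kappa,\rho,B)$. Given $(\tau',\kappa,\rho,B_{\cdot\wedge\tau'},B_T)$, the payoff is independent of $B$ by construction, and it has law $\rho$ by \eqref{eq:L}. This gives the second condition in \eqref{eq:tech}. Because $\kappa$ has mean $\mu$, these conditions also show that $\tv$ is independent of $(\tau',B_{\cdot\wedge\tau'})$.

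\step{Step 4}: Define $\theta$ by \eqref{eq:theta}, with $Y=B$ and $\tau'$ in place of $\tau$. It is $\G$-progressive. Conditioning on $\F_t$ before $\tau'$ and on $\Hc_t$ after $\tau'$ gives
\[
\E\int_0^T|\theta_t|dt\le\E\int_0^T\Big(|\gamma_t|+\frac{|B_T-B_t|}{T-t}+|\alpha_t|\Big)dt\le2\sqrt T+2\sqrt{dT}\le4\sqrt{dT}.
\]
Set $Z=B-\int\theta\,dt$. It is continuous and $\G$-adapted, it has the quadratic covariation of $B$, and $\sup_t|Z_t|$ is integrable. By L\'evy's theorem, it remains to show that $Z$ is a martingale with respect to $\G_t\vee\sigma(\tv)$. We treat $Z_{t\wedge\tau'}$ and $Z_{t\vee\tau'}-Z_{\tau'}$ separately.

For the first process, fix $s<t$ and $\Lambda\in\F_s$. The process $A^0$ is the dual predictable projection of $\one_{\{\tau'\le\cdot\}}$ onto $\F$. Therefore
\begin{align*}
\E\big[\one_\Lambda(B_{t\wedge\tau'}-B_{s\wedge\tau'})\big]
&=\E\Big[\one_\Lambda\Big(\int_{(s,t]}(B_x-B_s)\,dA^0_x+(B_t-B_s)\,b_t\Big)\Big]\\
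&=\E\Big[\one_\Lambda\int_s^t\gamma_x\,dx\Big]
=\E\Big[\one_\Lambda\int_{s\wedge\tau'}^{t\wedge\tau'}\frac{\gamma_x}{b_x}\,dx\Big],
\end{align*}
where the second equality is integration by parts. So $\one_\Lambda(Z_{t\wedge\tau'}-Z_{s\wedge\tau'})$ has mean zero. This variable vanishes on $\{\tau'\le s\}$. It is a function of $(\tau',B_{\cdot\wedge\tau'})$ and is thus independent of $\tv$. On $\{\tau'>s\}$, the $\sigma$-field $\G_s$ coincides with $\F_s$. Hence $Z_{t\wedge\tau'}$ is a martingale with respect to $\G_t\vee\sigma(\tv)$.

For the second process, fix $u\le s<t$ and $\Lambda\in\Hc_s$. By \eqref{eq:cdf} and \eqref{eq:mult},
\begin{align*}
\E\big[\one_\Lambda\one_{\{\tau'\le u\}}(\beta_t-\beta_s)\big]
&=\E\big[\one_\Lambda\,a_tR_{u,t}\,(\beta_t-\beta_s)\big]
=\E\Big[\one_\Lambda\int_s^tR_{u,x}\,\alpha_x\,dx\Big]\\
&=\E\Big[\one_\Lambda\one_{\{\tau'\le u\}}\int_s^t\frac{\alpha_x}{a_x}\,dx\Big].
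\end{align*}
The last equality uses \eqref{eq:cdf} again and the fact that $\alpha=0$ on $\{a=0\}$. On $\{\tau'\le s\}$ we have $Z_t-Z_s=\beta_t-\beta_s-\int_s^t\alpha_x/a_x\,dx$. So this increment has conditional mean zero given $\Hc_s\vee\sigma(\tau')$ on that event. On the same event, the kernel in Step 3 is $\Hc_s\vee\sigma(\tau')$-measurable. Writing $\mathcal J_s=\Hc_s\vee\sigma(\tau',\kappa,\rho,\tv)$, we conclude that
\[
\E[Z_t-Z_s\,|\,\mathcal J_s]=0\quad\text{on }\{\tau'\le s\}.
\]

Let $\tau_n$ be the first point of the grid $2^{-n}T\,\mathbb Z$ at or after $\tau'$. Summing the last identity over the possible values of $\tau_n$ shows that $Z_{t\vee\tau_n}-Z_{\tau_n}$ is a $\mathcal J$-martingale. By dominated convergence, so is $Z_{t\vee\tau'}-Z_{\tau'}$. This process is $\G$-adapted, and $\G_t\vee\sigma(\tv)\subset\mathcal J_t$. It is therefore also a martingale with respect to $\G_t\vee\sigma(\tv)$. \qed

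\subsection{Proof of Theorem \ref{thm:main}}

The technology \eqref{eq:tech} is closed under lotteries. Each Brownian plan induces a law in $\mathcal L$, because $\tau$ and $Y_{\cdot\wedge\tau}$ are $\G_{\tau-}$-measurable. So $V$ is at most the supremum in \eqref{eq:max}.

We show that this supremum is attained. The set $\mathcal L$ contains the law with $\tau=T$ and $\kappa=\delta_\mu$, whose value is zero. It is tight: the laws of $\tv$ and $B$ are fixed, $(\tau,\kappa)$ takes values in a compact set, and the law of $\rho$ lies in the compact set $\mathcal K$. The conditions \eqref{eq:L} state that
\begin{align*}
\E\Big[f_1(\tau,\kappa,B_{\cdot\wedge\tau})\Big(f_2(\rho)-\int f_2\,d\kappa\Big)\Big]&=0,\\
\E\Big[f_3(\tau,\kappa,\rho,B)\Big(f_4(\tv)-\int f_4\,d\rho\Big)\Big]&=0
\end{align*}
for all bounded continuous $f_1,\dots,f_4$. The map $(\tau,B)\mapsto B_{\cdot\wedge\tau}$ is continuous, so $\mathcal L$ is closed and hence compact.

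On $\mathcal L$, the term $\E[\tv\cdot B_T]$ is continuous, because the two marginals are fixed and square integrable. The expected cost is lower semicontinuous. A maximizer therefore exists, and its expected cost is finite.

Lemma \ref{lem:impl} gives an inconspicuous strategy with the same $\E[\tv\cdot Y_T]$ and the same cost. This proves \eqref{eq:max} and shows that the strategy attains $V$. The remaining statements follow from Proposition \ref{prop:red} and the bound in Lemma \ref{lem:impl}. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

Let $\kappa^0$ be the experiment induced by $\tilde s$. After the change of clock in Section \ref{sec:model}, the cost is $C(t,\kappa^0)=c\sqrt{1-t/T}$ and $C(t,\delta_\mu)=0$, and it is infinite for other experiments. This function is lower semicontinuous, so Theorem \ref{thm:main} applies.

To see that $V>0$, we may assume $\E[\tv]=0$. Choose a coordinate $i$ for which $m=\E[\tv^i\,|\,\tilde s]$ is not constant, and let $p=\Prob(m>0)>0$. With probability $\varepsilon$, run the experiment at time zero; otherwise do no research. On the event that it is run and $m>0$, draw $B^i_T$ from the upper $\varepsilon p$-tail of $N(0,T)$. Otherwise draw it from the rest of that distribution, whose mean is negative. Complete $B$ to a Brownian motion by independent randomization.

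This law belongs to $\mathcal L$. Its value is at least $\varepsilon\,(z_\varepsilon\E[m^+]-c)$, where $z_\varepsilon$ is the mean of the tail. Since $z_\varepsilon\to\infty$ as $\varepsilon\downarrow0$, we obtain $V>0$. If the trader almost surely bought no signal before $T$, then $\tv$ would be independent of the innovation, and her value would be at most zero by Lemma \ref{lem:profit}(ii). \qed

\subsection{Proof of Proposition \ref{prop:two}}

The function $g$ is odd and increasing, with $g(\pm\infty)=\pm1$. Its derivative is positive and Lipschitz, and
\begin{equation}\label{eq:ode}
\tfrac12g''(x)+r(x-c\sgn x)\,g'(x)=0,\qquad x\ne0 .
\end{equation}
When $Y$ is a Brownian motion, \eqref{eq:xi} has a weak solution by Girsanov's theorem. Pathwise uniqueness holds because $-\sgn$ is nonincreasing. The solution is therefore strong, and $g(\xi_t)$ is a pricing rule.

\step{Step 1}: We construct the strategy. Let $Y$ be a Brownian motion with filtration $\F$. By \eqref{eq:ode}, $P=g(\xi)$ is a bounded martingale with $dP=g'(\xi)\,dY$. Its limit is $\pm1$, since an interior limit would make its quadratic variation infinite. Define $\tv$ to be this limit, and let $\tau$ be the last zero of $P$. Then $\tv$ has the required prior and $P_t=\E[\tv\,|\,\F_t]$.

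Optional stopping at the first zero after $t$ gives $\Prob(\tau\le t,\,\tv=\pm1\,|\,\F_t)=P_t^\pm$. Consequently,
\[
\Prob(\tau\le t\,|\,\F_t)=|P_t|,\qquad \E\big[\tv\,\one_{\{\tau>t\}}\,|\,\F_t\big]=0 .
\]
Let $\G$ be the smallest right-continuous enlargement of $\F$ in which $\tau$ is a stopping time. The second identity shows that $\E[\tv\,|\,\G_{\tau-}]=0$, so $\tv$ is independent of $\G_{\tau-}$. Also, $\tv$ is the sign of $\xi$ just after $\tau$, so it is $\G_\tau$-measurable. Thus $\G$ is a research strategy in which the trader learns $\tv$ at $\tau$.

As a last zero, $\tau$ is an honest time. Let $N$ be the martingale part of $b_t=\Prob(\tau>t\,|\,\F_t)$. The decomposition theorem for honest times (Barlow, 1978; Jeulin and Yor, 1978) states that
\[
Z_t=Y_t-\int_0^{t\wedge\tau}\frac{d\langle Y,N\rangle_s}{b_s}+\int_{t\wedge\tau}^t\frac{d\langle Y,N\rangle_s}{1-b_s}
\]
is a $\G$-local martingale, and hence a $\G$-Brownian motion. Here $b=1-|P|$ and $d\langle Y,N\rangle=-\sgn(\xi)g'(\xi)\,dt$, which gives the trading rate in (ii). The process $Z$ remains a Brownian motion in $\G_t\vee\sigma(\tv)$, because $\tv$ is independent of $\G_{\tau-}$ and is known from $\tau$ onward. We have obtained an inconspicuous strategy for which the price is rational.

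\step{Step 2}: We verify optimality. Define
\[
\Psi(x)=\frac{g'(x)}{2r}+(x-c\sgn x)\,g(x).
\]
By \eqref{eq:ode} and $g(0)=0$, we have $\Psi'=g$. The function $\Psi(x)-|x|$ decreases in $|x|$ from $\Psi(0)$ to $-c$. For any admissible strategy, It\^o's formula gives
\[
d\big[e^{-rt}\big(\Psi(\xi_t)-\tv\xi_t\big)\big]=e^{-rt}\big[(P_t-\tv)\,dY_t+rc\,\tv\sgn\xi_t\,dt\big].
\]
The discounted profit up to time $t$ is therefore
\begin{equation}\label{eq:ver}
\Psi(0)-e^{-rt}\big(\Psi(\xi_t)-\tv\xi_t\big)+rc\int_0^te^{-rs}\,\tv\sgn\xi_s\,ds+\int_0^te^{-rs}(P_s-\tv)\,dZ_s .
\end{equation}
The second term is at most $c\,e^{-rt}$, and the last term is an $L^2$-bounded martingale. Before the trader acquires information she cannot predict $\tv$, so $\E[\tv\sgn(\xi_s)\one_{\{s<\tau\}}]=0$. It follows that
\[
\E[\Pi]\le\Psi(0)+rc\,\E\int_\tau^\infty e^{-rs}ds=\Psi(0)+c\,\E[e^{-r\tau}].
\]
For the strategy in Step 1, $\sgn\xi_s=\tv$ for all $s>\tau$. The second term of \eqref{eq:ver} then tends to zero, and the bound holds with equality. So that strategy is optimal, and its value is $\Psi(0)=h(k)/\sqrt{2r}$.

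\step{Step 3}: By Theorem \ref{thm:main}, the value in \eqref{eq:V} is $V(c)=h(c\sqrt{2r})/\sqrt{2r}$. The optimal plan for the cost $c$ is feasible for every other cost $c'$, so $V(c')\ge V(c)-(c'-c)\,\E[e^{-r\tau}]$. Hence $\E[e^{-r\tau}]=-V'(c)=h(k)(k+h(k))$. This is the probability that $\tau$ precedes the announcement. \qed

\subsection{Proof of Proposition \ref{prop:dates}}

For a Brownian plan, set $\Delta_j=Y_{t_{j+1}}-Y_{t_j}$ and $O_j=(\kappa_i,\rho_i,\Delta_i)_{i\le j}$. The increments $\Delta_j$ are independent, with laws $N(0,(t_{j+1}-t_j)\mathrm{Id})$. Moreover,
\[
\int\rho\,\kappa_j(d\rho)=\rho_{j-1},\qquad \Law(\rho_j\,|\,O_{j-1},\kappa_j)=\kappa_j,\qquad \Law(\tv\,|\,O_j)=\rho_j .
\]
Consider all laws of $(O_n,\tv)$ with these properties. As in the proof of Theorem \ref{thm:main}, they form a closed set. They are tight, because the law of each $\rho_j$ lies in $\mathcal K$, and this law is the mean of $\kappa_j$. Hence $\E[\tv\cdot\sum_j\Delta_j-C(\kappa_1,\dots,\kappa_n)]$ has a maximizer, whose value is at least $V$.

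Take a maximizer and an independent Brownian motion $Z$. Let $\G_t$ be generated by $Z_{\cdot\wedge t}$ and $O_j$ for $t\in[t_j,t_{j+1})$, and let $\G_T=\G_{T-}$. This is a research strategy. Set
\[
\theta_t=\frac{\Delta_1+\dots+\Delta_j-Y_t}{t_{j+1}-t},\qquad t\in[t_j,t_{j+1}).
\]
The process $Y$ joins the points of a Gaussian random walk by independent Brownian bridges, so it is a Brownian motion. Also, $\E\int_0^T|\theta_t|dt<\infty$. This inconspicuous strategy attains $V$, and Proposition \ref{prop:red} applies. \qed

\subsection{Proof of Proposition \ref{prop:none}}

Suppose that an equilibrium exists. We show that its value is both positive and nonpositive.

\step{Step 1}: Choose a function $f$ with $|f|\le1$, $\E[f(\tv)]=0$, and $e=\E[\tv f(\tv)]\ne0$. For $\varepsilon\in(0,1)$, let $(\tv,\Delta)$ have density $1+\varepsilon f(v)\sgn(e\cdot x)$ with respect to $\mu\otimes N(0,T\,\mathrm{Id})$. The trader can learn $\Delta$ at time zero and steer the order flow to $Y_T=\Delta$ by a Brownian bridge. By Lemma \ref{lem:profit}(i), her expected profit is $\varepsilon\,\E|e\cdot\Delta|$. Mutual information is bounded by the $\chi^2$-divergence, so her cost is at most $\ell(0)\varepsilon^2$. Taking $\varepsilon$ small shows that the equilibrium value is strictly positive.

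\step{Step 2}: Let $W$ be the equilibrium innovation, and let $I^W(t)\le I(t)$ be the mutual information between $\tv$ and $\F^W_t$. By Lemma \ref{lem:profit}(ii), the equilibrium value is at most $\E[\tv\cdot W_T]-\int I\,d\nu$.

Consider the following deviation. The trader privately observes a signal process $W'$, independent of noise trades, such that $(\tv,W')$ has the law of $(\tv,W)$. This costs $\int I^Wd\nu$. With $\delta=T/n$, she does not trade on $[0,\delta]$. On $[j\delta,(j+1)\delta]$, for $j\ge1$, she uses a Brownian bridge to make the increment of the order flow equal to $W'_{j\delta}-W'_{(j-1)\delta}$. This strategy is inconspicuous, and its expected profit is $\E[\tv\cdot W_{T-\delta}]$. Letting $n\to\infty$, optimality of the equilibrium strategy requires $\int I\,d\nu\le\int I^Wd\nu$.

Both integrals are finite, $\nu$ charges every interval, and $I\ge I^W$ are nondecreasing. So $I(t)=I^W(t)<\infty$ for all but countably many $t$. For such $t$, the chain rule for mutual information shows that $\tv$ is independent of $\G_t$ given $\F^W_t$. Since $\F^W_t\subset\F^Y_t\subset\G_t$, we obtain $\E[\tv\,|\,\G_t]=P_t$ for almost every $t$.

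\step{Step 3}: Choose $\G$-stopping times $\sigma_n\uparrow T$, with $\sigma_n<T$, up to which $|P|$ and $\int|\theta|\,ds$ are bounded. By Step 2,
\[
\E[\Pi_{\sigma_n}]=\E\int_0^{\sigma_n}\big(\E[\tv\,|\,\G_t]-P_t\big)\cdot\theta_t\,dt=0 .
\]
Fatou's lemma gives $\E[\Pi]\le0$, which contradicts Step 1. \qed

\end{document}
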